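# The fractional vortex equation beyond the critical Hurst index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Röckner and Zhang solved the planar vortex equation driven by fractional Brownian motion, for every finite signed initial vorticity, when the Hurst index satisfies $H<1/2$. This is the scaling-subcritical range. We construct global solutions with smooth velocity for every finite signed measure and every $H\in(0,1)$. For $H<3/4$ they solve the integral equation from every starting point. For $H\ge3/4$ the initial vorticity is attained narrowly, and the trajectories are continuous at time zero if the vorticity has one sign. We prove strong well-posedness for all $H$ under a scale-invariant condition that is automatic for $H<1/2$ and always includes vortex sheets. We also prove decay of the velocity and convergence to Navier–Stokes as $H\to1/2$. The main tool is a Nash estimate for fractional noise.

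## 1. Introduction

### 1.1 The equation

Let $B_t=\int_0^t\mathsf K_H(t,s)\,dW_s$ be a planar fractional Brownian motion (fBm) in its Volterra representation. Let $K(x)=x^\perp/(2\pi|x|^2)$, and let $\nu=\nu^+-\nu^-$ be a finite signed measure with $M=|\nu|(\mathbb R^2)>0$. We study

$$X^x_t=x+\int_0^tu_s(X^x_s)\,ds+B_t,\qquad u_t=K*\omega_t,\qquad \omega_t=\int\operatorname{Law}(X_t^x)\,\nu(dx).\tag{1}$$

The opposite sign of $K$, used in [HRZ], amounts to replacing $\nu$ by $-\nu$.

Define $\rho_t^\pm$ like $\omega_t$, with $\nu^\pm$ in place of $\nu$, and put $\rho_t=\rho_t^++\rho_t^-$. We only consider solutions for which $\|\rho_t\|_\infty$ is locally bounded on $(0,\infty)$, so that $u_t$ is defined pointwise.

A *weak solution* of (1) is a $|\nu|$-measurable family, indexed by all $x\in\mathbb R^2$, of laws of continuous pairs $(X^x,W)$. We require that $W$ be a Brownian motion in the filtration of the pair and that (1) hold with an absolutely convergent integral. The solution is *strong* if each $X^x$ is adapted to $B$.

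We also use a one-particle formulation. Take $\xi\sim|\nu|/M$ independent of $W$, and put $\sigma=(d\nu/d|\nu|)(\xi)\in\{\pm1\}$ and $X=X^\xi$. Then, for $0<s<t$,

$$X_t-X_s=\int_s^tu_r(X_r)\,dr+B_t-B_s,\quad u_t=K*(\rho_t^+-\rho_t^-),\quad \rho^\pm_t=M\,\mathbb P(X_t\in\cdot\,,\sigma=\pm1).\tag{2}$$

A weak solution of (2) is a triple $(\sigma,(X_t)_{t>0},W)$ satisfying (2), with $W$ a Brownian motion in the filtration of the triple.

### 1.2 Previous results

Rescaling time by $t$ and space by $t^H$ replaces $M$ by
$$R(t)=Mt^{1-2H}.$$
Measure data are therefore subcritical for $H<1/2$, critical for $H=1/2$, and supercritical for $H>1/2$.

- For $H<1/2$, Hao, Röckner and Zhang [HRZ, Theorems 1.5 and 5.1] prove well-posedness of (1) and smoothness of $u$, with estimates on bounded time intervals. Their Remark 5.2 asks whether $\|u_t\|_\infty\to0$ as $t\to\infty$, and whether one can pass to the limit $H\to1/2$.
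- Anzeletti, Galeati, Richard and Tanré [AGRT] prove strong existence for McKean–Vlasov equations with kernels in $B^\theta_{\infty,\infty}$, $\theta>1-1/H$. They also prove a uniqueness theorem for bounded initial densities. For $K$, where $\theta=-1$, their conditions again require $H<1/2$.
- Butkovsky, Lê and Matsuda [BLM] prove strong existence and path-by-path uniqueness for prescribed subcritical $L^q_tL^p_x$ drifts, for $H<1/2$.
- For $H=1/2$, $\omega$ solves the Navier–Stokes vorticity equation. Existence for measures and uniqueness for small atomic part are in [GMO]. Uniqueness for all measures is due to Gallagher and Gallay [GG]. See [RZZ] for the corresponding critical Brownian SDEs.

Arguments for the Euler equation that ignore the noise, such as Yudovich's for bounded vorticity, apply for every $H$. They give no smoothing and do not cover general measures. I know of no earlier existence or smoothing theorem for (1) with general measure data and $H>1/2$.

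### 1.3 New results

Put
$$\beta=(2H-1)_+\in[0,1),\qquad A(t)=\big(1+R(t)\log(2+R(t))\big)^{1/(1-\beta)}.$$

**Theorem 1 (existence, smoothing and decay).** Let $H\in(0,1)$ and let $\nu$ be any finite signed measure.

**(a)** Equation (2) has a global weak solution with $\rho^\pm_t\to\nu^\pm$ narrowly as $t\downarrow0$. For every $k$, we have $\rho^\pm\in C((0,\infty);L^1\cap C_b^k)$ and $u\in C((0,\infty);C^k_b)$. For all $t>0$,

$$\|\rho_t\|_\infty\le CMt^{-2H}A(t)^\beta,\qquad \|u_t\|_\infty\le CMt^{-H}A(t)^{\beta/2},\qquad t\|\nabla u_t\|_\infty\le CA(t).\tag{3}$$

The constant depends only on $H$ and is locally bounded on $(0,1)$.

**(b)** If $H<3/4$, then $\omega$ and $u$ are the vorticity and velocity of a weak solution of (1).

**(c)** If $\nu$ has one sign, then for every $H$ the process $X$ extends continuously to $t=0$, with $X_0\sim|\nu|/M$. In particular,
$$X_t=X_0+\int_0^t\big(K*\operatorname{Law}(X_s)\big)(X_s)\,ds+B_t$$
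has a weak solution for every initial law and every $H\in(0,1)$. For $H\ge3/4$ the integral is understood as an improper integral at $0$.

By (3), $\|u_t\|_\infty=O(t^{-H})$ as $t\to\infty$, for every $H$. For $H>1/2$ and $t\le1$, (3) gives

$$\|\rho_t\|_\infty+\|u_t\|_\infty^2\le C_{H,M}\,t^{-\frac1{2-2H}}\big(\log(2/t)\big)^{\frac{2H-1}{2-2H}}.\tag{4}$$

The resulting bound on $\|u_t\|_\infty$ is integrable at $0$ exactly when $H<3/4$.

For the uniqueness result, let $m_\nu(r)=\sup_z|\nu|(\{x:|x-z|\le r\})$.

**Theorem 2 (critical well-posedness).** For each $H\in(0,1)$ there is $\eta_H>0$ with the following property. If

$$\limsup_{r\downarrow0}\,r^{1/H-2}\,m_\nu(r)<\eta_H,\tag{5}$$

then (1) has a global strong solution with the regularity and bounds of Theorem 1(a). Moreover:

**(a)** It is the unique weak solution satisfying $\limsup_{t\downarrow0}t\|\rho_t\|_\infty<1/4$.

**(b)** For every $x$ and every continuous path $\gamma$ with $\gamma_0=0$, the equation $y_t=x+\int_0^tu_s(y_s)\,ds+\gamma_t$ has exactly one solution. This solution depends continuously on $(x,\gamma)$.

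**(c)** For $1<p<2$ and $t\le1$, we have $\|u_t-K*\nu\|_p\le C_{p,H,\nu}\,t^{H(2/p-1)}$.

Condition (5) is scale invariant. It holds:

- for every finite measure if $H<1/2$;
- for measures whose atoms are each small if $H=1/2$;
- for all densities in $L^1\cap L^{2H}$ if $H\ge1/2$, by Hölder's inequality;
- for every $H\in(0,1)$ if $m_\nu(r)\le Cr$, which includes vortex sheets of arbitrary size and sign.

For $H<1/2$, (3) gives $\int_0^T\|u_t\|_\infty^{1/(1-H)}dt<\infty$. Our solution thus lies in the uniqueness class of [HRZ] and coincides with theirs. We do not claim strong solvability as new in that range. Part (c) improves their exponent $\min\{H(2/p-1),\frac{1-2H}{1-H}\}-\varepsilon$.

**Theorem 3 (Navier–Stokes limit).** Fix $\nu$. For $H$ near $1/2$, let $(\omega^H,u^H)$ be any solution constructed in Theorem 1. Let $(\omega,u)$ be the solution, unique by [GG], of
$$\partial_t\omega+u\cdot\nabla\omega=\tfrac12\Delta\omega,\qquad u=K*\omega,\qquad\omega_0=\nu.$$
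As $H\to1/2$ from either side, $\omega^H_t\to\omega_t$ in $L^1\cap C_b^k$ and $u_t^H\to u_t$ in $C_b^k$, for all $t>0$ and all $k$.

Estimate (3) and Theorem 3 answer the two questions of [HRZ] quoted above. For $H>1/2$ and data outside (5), we do not prove uniqueness or continuity in the starting point. We also do not prove that $3/4$ is optimal in Theorem 1(b).

**Method.** We split off from fBm a component that is independent on disjoint time blocks. Conditionally on the remainder, the solution is a Markov chain preserving Lebesgue measure. To this chain we apply Nash's argument [N] in discrete time, as in [CKS], and a Bismut–Elworthy–Li formula [EL]. The resulting density bound grows sublinearly in $\|\nabla u\|_\infty$, which closes the nonlinear estimate. We also use the Delort–Schochet symmetrization [S] and Loeper's uniqueness argument [L].

## 2. A Nash estimate for fractional noise

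In this section the dimension $d$ is arbitrary. In Sections 2 and 3, all constants are locally uniform in $H\in(0,1)$.

Let $b$ be divergence free and smooth in space. Assume that $b$ and its spatial derivatives are jointly continuous, and that the derivatives of each positive order are bounded. Let $X^x$ solve $dX=b_s(X)\,ds+dB$ from $x$, and put $p_t=\int\operatorname{Law}(X_t^x)\,\nu(dx)$.

**Theorem 4.** Fix $t>0$, and let
$$\Lambda\ge1+t\sup_{t/2\le s\le t}\|\nabla b_s\|_\infty,\qquad\ell=t^H\Lambda^{-(1+\beta)/2},\qquad D=\int_0^t\|b_s\|_\infty\,ds.$$
With $C=C(d,H)$,

$$\|p_t\|_\infty+\ell\|\nabla p_t\|_\infty\le CM\,t^{-dH}\Lambda^{d\beta/2},\tag{6}$$

$$\|p_t\|_\infty+\ell\|\nabla p_t\|_\infty\le C\ell^{-d}\,m_\nu(\ell+D).\tag{7}$$

For each integer $k\ge1$,

$$\|p_t\|_{C^{k+1/2}}\le C_kM,\tag{8}$$

where $C_k$ depends only on $k,d,H$ and upper bounds for $t$, $1/t$ and $\sup_{t/2\le s\le t}\|\nabla b_s\|_{C^{k-1/2}}$.

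For $H\le1/2$, the bound on $\|p_t\|_\infty$ in (6) is independent of the drift.

### Step 1: splitting the noise

Divide $[t/2,t]$ into $n$ blocks $[s_j,s_j+\tau]$, where $\tau=t/(2n)$. Let $g_j$ be independent processes on $[0,1]$, extended by zero, each of one of two types:
$$\text{type I: } g(r)=6r(1-r)\zeta,\qquad\text{type II: } g(r)=-rV_{1-r}.$$
Here $\zeta$ is a standard Gaussian vector and $V$ is a Brownian motion. Set
$$a=c_0\,t^H(2n)^{-(1+\beta)/2},\qquad G_s=a\sum_j\int_{-\infty}^{(s-s_j)/\tau}g_j(r)\,dr.$$

*Claim.* If $c_0=c_0(H)\in(0,1]$ is small enough, there is a continuous Gaussian process $Z$, independent of the $g_j$, such that $G+Z$ is an fBm on $[0,t]$.

The coordinates are independent, so we may take $d=1$. By self-similarity we may take $\tau=1$. Then $t=N:=2n$ and $a^2=c_0^2\min(1,N^{2H-1})$.

Let $f$ be a step function supported in $[0,N]$, and write $\hat f(z)=\int f(s)e^{-isz}ds$. The spectral representation of fBm gives

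$$\mathbb E\Big(\int f\,dB\Big)^2=\frac{\Gamma(2H+1)\sin\pi H}{2\pi}\int|\hat f(z)|^2|z|^{1-2H}dz.\tag{9}$$

Put $\|f\|_*^2=\int|\hat f|^2(1+z^2)^{-1}dz$. If $H\ge1/2$, then $|z|^{1-2H}\ge(1+z^2)^{-1}$. If $H<1/2$, the bound $|\hat f|^2\le N\|f\|_2^2$ shows that $\{|z|\le1/N\}$ carries at most the fraction $1/\pi$ of $\int|\hat f|^2$. In both cases,

$$\mathbb E\Big(\int f\,dB\Big)^2\ge c\min(1,N^{2H-1})\|f\|_*^2.\tag{10}$$

Let $v_j$ be the standard deviation of $\int_0^1 f(s_j+r)g_j(r)\,dr$. Then $v_j=\int_0^1 f(s_j+r)h_j(r)\,dr$ for some $h_j\in W_0^{1,2}(0,1)$ whose norm is bounded by an absolute constant. For type I, take $h_j=\pm6r(1-r)$. For type II, take $h_j=r\,w(1-r)$ for a suitable $w$ with $w(0)=0$ and $\|\dot w\|_2\le1$.

Test $f$ against $\sum_jv_jh_j(\cdot-s_j)$. Since the blocks do not overlap, this gives $\sum v_j^2\le C\|f\|_*(\sum v_j^2)^{1/2}$. Hence
$$\mathbb E\Big(\int f\,dG\Big)^2=a^2\sum_jv_j^2\le Ca^2\|f\|_*^2.$$

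By (10), $\operatorname{Cov}B-\operatorname{Cov}G$ is positive semidefinite for small $c_0$. Let $Z$ be an independent centred Gaussian process with this covariance. It has a continuous version because $\mathbb E|Z_s-Z_r|^2\le|s-r|^{2H}$. This proves the claim.

Now fix $k\ge0$. Take $m=\lceil2\Lambda\rceil$ blocks of type I, followed by $k+1$ blocks of type II. Since $X^x$ is a function of the driving path, we may replace $B$ by $G+Z$.

Condition on $Z$ and put $Y=X-Z$. Averaging over $Z$ does not increase the norms in (6)–(8). It therefore suffices to prove these bounds for the conditional law of $Y^x_t$, integrated against $\nu$, uniformly in $Z$.

On block $j$, the rescaled path $y(r)=Y_{s_j+\tau r}/a$ solves

$$\dot y=\tilde b(r,y)+g_j(r),\qquad \tilde b(r,y)=\frac\tau a\,b_{s_j+\tau r}(ay+Z_{s_j+\tau r}).\tag{11}$$

Here $\operatorname{div}\tilde b=0$ and $\|\nabla\tilde b\|_\infty\le1/4$. Given $Z$, the time-one maps of (11) are independent volume-preserving diffeomorphisms.

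### Step 2: blocks of type I

Let $F(x,\zeta)$ be the time-one map and put $\phi=F(\cdot,0)$. Both $\phi$ and $\phi^{-1}$ are $\frac43$-Lipschitz. If $J_{r,1}$ denotes the linearized flow from time $r$ to time $1$, then
$$\partial_\zeta F=\int_0^16r(1-r)J_{r,1}\,dr,\qquad|\partial_\zeta F-I|\le e^{1/4}-1<\tfrac13.$$
Thus $F(x,\cdot)$ is a diffeomorphism. By a change of variables, the transition density $q$ is continuous and

$$c\,e^{-2|y-\phi(x)|^2}\le q(x,y)\le Ce^{-|y-\phi(x)|^2/4}.\tag{12}$$

Volume preservation gives $\int q\,dx=\int q\,dy=1$.

Let $Qf(y)=\int q(x,y)f(x)\,dx$. By (12), $\int q(x,y)q(x',y)\,dy\ge c$ whenever $|x-x'|\le1$. Therefore
$$\begin{aligned}\|f\|_2^2-\|Qf\|_2^2&=\frac12\iiint q(x,y)q(x',y)|f(x)-f(x')|^2\,dx\,dx'\,dy\\&\ge c\iint_{|x-x'|\le1}|f(x)-f(x')|^2\,dx\,dx'\ \ge\ c\int\min(1,|z|^2)|\hat f(z)|^2dz.\end{aligned}$$
If $\|f\|_1\le1$, the last expression is at least $cr^2(\|f\|_2^2-Cr^d)$ for every $r\in(0,1]$.

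Let $\mu$ be a measure of total variation at most one, and put $e_j=\|Q_j\cdots Q_1\mu\|_2^2$. By (12), $e_j\le e_1\le C$. Choosing $r=ce_j^{1/d}$ with $c$ small gives $e_{j+1}\le e_j-ce_j^{1+2/d}$. Hence $e_{j+1}^{-2/d}\ge e_j^{-2/d}+c$, and so $e_j\le Cj^{-d/2}$.

The same argument applies to the adjoints, because (12) and volume preservation give $\int q(x,y)q(x,y')\,dx\ge c$ for $|y-y'|\le1$. Splitting the product into two halves and using duality, we obtain

$$\|Q_m\cdots Q_1\mu\|_\infty\le Cm^{-d/2}.\tag{13}$$

Finally, (12) gives $q(x,y)\le Ce^{-|x-\phi^{-1}(y)|^2/8}$. Thus, for any finite measure $\mu$,

$$\|Q\mu\|_\infty\le Cm_\mu(1).\tag{14}$$

### Step 3: blocks of type II

Put $\bar b(r,\cdot)=-\tilde b(1-r,\cdot)$. The backward flow of (11) solves
$$\partial_r\Psi_r=\bar b(r,\Psi_r)+(1-r)V_r,\qquad\Psi_0(y)=y.$$
By volume preservation, the block transforms a density $f$ into $Pf=\mathbb E[f\circ\Psi_1]$.

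Let $J_r=\nabla\Psi_r$, fix $v\in\mathbb R^d$, and put $w_r=6rJ_rv$. This process is adapted to $V$, starts at zero, and has bounded derivative. By variation of constants, the derivative of $\Psi_1$ with respect to $V$ in the direction $w$ is
$$\int_0^16r(1-r)\,dr\;J_1v=J_1v.$$
Gaussian integration by parts gives

$$\partial_vPf(y)=\mathbb E\big[f(\Psi_1(y))\mathcal M_v(y)\big],\qquad\mathcal M_v=6\int_0^1\big(I+r\nabla\bar b(r,\Psi_r)\big)J_rv\cdot dV_r.\tag{15}$$

This holds for $f\in C_b^1$, and by approximation for bounded continuous $f$. In particular,

$$\|Pf\|_{C^1}\le C\|f\|_\infty.\tag{16}$$

Suppose $k\ge1$ and $\nabla\bar b$ is bounded in $C^{k-1/2}$. Differentiating the flow equation and applying Gronwall's lemma gives deterministic $C^{k-1/2}$ bounds for $J_r$ and for the integrand defining $\mathcal M_v$. By Itô's isometry, $\mathcal M_v$ is bounded in $C^{k-1/2}(\mathbb R^d;L^2(\Omega))$. The product rule in (15) then yields

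$$\|Pf\|_{C^{j+1/2}}\le C_k\|f\|_{C^{j-1/2}},\qquad1\le j\le k.\tag{17}$$

### Step 4: conclusion

First take $k=0$, so that $n\asymp m\asymp\Lambda$ and $c\ell\le a\le\ell$. Undoing the rescaling in (13) and (16) gives
$$\|p_t\|_\infty+a\|\nabla p_t\|_\infty\le CM(ma^2)^{-d/2}.$$
Since $ma^2\asymp t^{2H}\Lambda^{-\beta}$, this is (6).

Next, $|Y_s^x-x-G_s|\le D$ for all $x$ and $s$. At the start of the last block of type I, every ball of radius $a$ therefore has mass at most $m_\nu(a+D)$. Now (14) and (16) give (7).

For (8), take the smallest allowed $\Lambda$. Apply (13), then (16), then (17) for $j=1,\dots,k$. ∎

**Sharpness.** For $d=2$ and $H>1/2$, the power of $\Lambda$ in (6) is optimal. Take $b(x)=\lambda x^\perp$ with $\lambda t\ge1$, and $\nu=\delta_0$. In complex notation, $X_t=\int_0^te^{i\lambda(t-s)}dB_s$ is an isotropic Gaussian. By (9), splitting the integral at $|z|=\lambda/2$,
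$$\mathbb E|X_t|^2\le C\int\min(t^2,|z-\lambda|^{-2})\,|z|^{1-2H}dz\le Ct\lambda^{1-2H}.$$
Hence $p_t(0)\ge ct^{-2H}(\lambda t)^{\beta}$.

## 3. Uniform estimates for the nonlinear equation

From now on $d=2$. We use the following standard potential estimates (cf. [MB, Chapter 4]), valid for $r>0$ and $k\ge1$:

$$\big\||K|*|f|\big\|_\infty\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2},\tag{18}$$

$$\|\nabla(K*f)\|_\infty\le C\Big(\|f\|_\infty+r\|\nabla f\|_\infty+\sup_z\int_{|y-z|>r}\frac{|f(y)|}{|y-z|^2}\,dy\Big),\tag{19}$$

$$\|\nabla(K*f)\|_{C^{k-1/2}}\le C_k\big(\|f\|_1+\|f\|_{C^{k-1/2}}\big).\tag{20}$$

Let $K_\varepsilon=\chi_\varepsilon*K$, where $\chi_\varepsilon$ is a nonnegative, radial, compactly supported mollifier. The kernel $K_\varepsilon\in C_b^\infty$ is odd and divergence free. Newton's theorem gives $|K_\varepsilon|\le|K|$. Estimates (18)–(20) hold for $K_\varepsilon$ with the same constants.

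Equation (1) with kernel $K_\varepsilon$ has a unique strong solution. Indeed, consider fields $b$ with Lipschitz constant at most $L=M\|\nabla K_\varepsilon\|_\infty$, and let $X^{b,x}$ be the solution with drift $b$. The map
$$\Phi(b)_t=\int\mathbb E K_\varepsilon(\cdot-X_t^{b,x})\,\nu(dx)$$
preserves this class and satisfies $\|\Phi(b)_t-\Phi(b')_t\|_\infty\le Le^{Lt}\int_0^t\|b_s-b'_s\|_\infty ds$. Picard iteration gives a unique fixed point $u^\varepsilon$, which lies in $C([0,\infty);C_b^k)$ for all $k$.

In this section and the next we work with this solution and omit the superscript $\varepsilon$. The constants $C$ do not depend on $\varepsilon$.

**Proposition 5.** The bounds (3) hold. Moreover, $\rho^\pm$ and $u$ are bounded in every $C_b^k$ on compact subsets of $(0,\infty)$, uniformly in $\varepsilon$.

*Proof.* Apply (6) with $b=u$ to $\nu^+$ and $\nu^-$. Its right side is at most $CMt^{-2H}\Lambda^\beta=CM/(\Lambda\ell^2)$.

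Use (19) with $r=\ell$. Bound the integral over $\ell<|y-z|<\sqrt\Lambda\,\ell$ with the supremum norm, and the rest with the $L^1$ norm. This gives

$$t\|\nabla u_t\|_\infty\le CR(t)\Lambda^\beta\log(e\Lambda).\tag{21}$$

Fix $T$ and define the finite number
$$S=\max\Big\{1,\ \sup_{0<t\le T}\frac{1+t\|\nabla u_t\|_\infty}{A(t)}\Big\}.$$
Since $A(s)\le CA(t)$ for $s\in[t/2,t]$, we may take $\Lambda=CSA(t)$ for $t\le T$. The definition of $A$ gives
$$R\log(eA)\le CR\log(2+R)\le CA^{1-\beta}.$$
Thus (21) implies
$$S\le1+CS^\beta\log(eS).$$
As $\beta<1$, it follows that $S\le C$, independently of $T$, $M$ and $\varepsilon$. This is the third bound in (3). The other two follow from (6) and (18).

Estimate (6) also bounds $\rho^\pm$ in $C_b^1\subset C^{1/2}$ on compact subsets of $(0,\infty)$. By (20) and (8), such bounds in $C^{k-1/2}$ imply such bounds in $C^{k+1/2}$. Induction completes the proof. ∎

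## 4. Behaviour at time zero when $H\ge3/4$

In this range (4) does not bound $\int_0^t\|u_s\|_\infty ds$, so we use the antisymmetry of the kernel. Throughout this section $H\ge3/4$, $t\le1$ and $X=X^\xi$. Constants may depend on $H$ and $M$.

**Lemma 6.** For $\varphi\in C_c^\infty$, we have $|\langle\omega_t-\nu,\varphi\rangle|\le C_\varphi t^{1/2}$.

*Proof.* By (4), we may choose $U=Ct^{-1/(2-2H)}\ge1/t$ such that $\|u_r\|_\infty\le U$ on $[t/2,t]$. Divide this interval into equal pieces of length $\tau\in[1/(4U),1/U]$.

On a piece $[s,s+\tau]$, apply the chain rule to $\varphi(X_r-B_r+B_s)$. This gives
$$\Big|\varphi(X_{s+\tau})-\varphi(X_s)-\int_s^{s+\tau}(u_r\cdot\nabla\varphi)(X_r)\,dr\Big|\le C_\varphi(1+\tau U)\sup_{s\le r\le s+\tau}|B_r-B_s|.$$
Since $K_\varepsilon$ is odd and $|K_\varepsilon|\le|K|$,
$$\Big|\int u_r\cdot\nabla\varphi\;\omega_r\Big|=\frac12\Big|\iint K_\varepsilon(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\,\omega_r(dx)\,\omega_r(dy)\Big|\le C_\varphi.$$
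As $\langle\omega_r,f\rangle=M\,\mathbb E[\sigma f(X_r)]$, we obtain $|\langle\omega_{s+\tau}-\omega_s,\varphi\rangle|\le C_\varphi\tau^H$. Summing over the pieces,
$$|\langle\omega_t-\omega_{t/2},\varphi\rangle|\le C_\varphi\,tU^{1-H}\le C_\varphi t^{1/2}.$$
Now sum over dyadic intervals. ∎

**Lemma 7.** If $\nu$ has one sign, then $\mathbb E\sup_{s\le t}|X_s-\xi|\le Ct^{1/4}$.

*Proof.* It suffices to bound the expected oscillation of each coordinate on $[t/2,t]$ by $Ct^{1/4}$, and then to sum over dyadic intervals. We treat the first coordinate. The idea is to replace it by a nearby process $\pi$ in which concentrated clusters are collapsed, so that their internal motion cancels.

Set
$$h=t^{1/2},\qquad\tau=t^{3/(4-4H)}\le t,\qquad r=\tau^{7/10}.$$
Since $t^{-1/(2-2H)}=\tau^{-2/3}$, estimate (4) gives $\|\rho_s\|_\infty\le C/r$ on $[t/2,t]$. Define
$$Y_s=X_s^1-B_s^1+\frac1\tau\int_s^{s+\tau}B^1_v\,dv.$$
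The difference $X_s^1-Y_s$ is a centred Gaussian with standard deviation at most $\tau^H\le\tau^{3/4}$. Its fourteenth moment gives

$$\mathbb P(|X_s^1-Y_s|>r)\le Cr.\tag{22}$$

Primes denote independent copies, and $\mathbb E'$ denotes expectation over the primed copy. Then

$$\dot Y_s=\mathbb E'\mathcal K+\frac{B^1_{s+\tau}-B_s^1}{\tau},\qquad\mathcal K=\nu(\mathbb R^2)\,K_\varepsilon^1(X_s-X_s').\tag{23}$$

The variable $\mathcal K$ is antisymmetric in the two copies. The last term of $\dot Y_s$ has $L^2$ norm $\tau^{H-1}=t^{-3/4}$.

*Definition of $\pi$.* Let $\kappa=h/(M\|K_\varepsilon\|_\infty)^2$ and $\theta(z)=\tanh(z/\kappa)$. Write $\partial\theta$ for the derivative of $\theta$. Define $\pi_s$ by

$$Y_s=\pi_s+h\,\mathbb E'\theta(\pi_s-\pi_s').\tag{24}$$

The right side is a Lipschitz map of the affine space $\xi^1+L^2(\Omega)$ into itself. Since $\theta$ is odd and increasing, this map is strongly monotone with constant $1$. It therefore has a $1$-Lipschitz inverse.

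Hence $s\mapsto\pi_s$ is Lipschitz in $L^2$ and has a version with absolutely continuous paths. Also $|\pi_s-Y_s|\le h$. Differentiating (24) and symmetrizing gives, for almost every $s$,

$$\mathbb E[\dot\pi\dot Y]=\|\dot\pi\|_2^2+\frac h2\,\mathbb E\mathbb E'\big[\partial\theta(\pi-\pi')(\dot\pi-\dot\pi')^2\big].\tag{25}$$

*Near pairs.* On $\mathcal N=\{|\pi-\pi'|<\kappa\}$ we have $\partial\theta(\pi-\pi')\ge1/(3\kappa)$. By antisymmetry, Young's inequality and the choice of $\kappa$,
$$\mathbb E\mathbb E'[\dot\pi\,\mathcal K1_{\mathcal N}]=\tfrac12\mathbb E\mathbb E'[(\dot\pi-\dot\pi')\mathcal K1_{\mathcal N}]\le\frac h2\,\mathbb E\mathbb E'\big[\partial\theta(\pi-\pi')(\dot\pi-\dot\pi')^2\big]+1.$$
Together with (23) and (25), this yields

$$\|\dot\pi\|_2\le1+t^{-3/4}+\big\|\mathbb E'[|\mathcal K|1_{\mathcal N^c}]\big\|_2.\tag{26}$$

*Far pairs.* Let $\lambda$ be the mass that the law of $\pi$ gives to the closed interval between $\pi$ and $\pi'$. For fixed $\pi$, considering each side of $\pi$ separately shows that

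$$\mathbb P'(\lambda\le z)\le2z\qquad(z>0).\tag{27}$$

If $\pi-\pi'\ge\kappa$, then (24) gives
$$Y-Y'\ge h\,\mathbb E''\big[\theta(\pi-\pi'')+\theta(\pi''-\pi')\big]\ge h\lambda/3.$$
Indeed, the integrand is nonnegative, and it is at least $\tanh(1/2)>1/3$ when $\pi''\in[\pi',\pi]$. By symmetry, $|Y-Y'|\ge h\lambda/3$ on $\mathcal N^c$.

Let $\mathcal B$ be the event that $\lambda\le12r/h$, or that $|X^1-Y|>r$ for at least one of the two copies. On $\mathcal N^c\setminus\mathcal B$ we have $|X-X'|\ge h\lambda/6$. Thus (27) gives
$$\mathbb E'\big[|\mathcal K|1_{\mathcal N^c\setminus\mathcal B}\big]\le\frac Ch\,\mathbb E'\big[\lambda^{-1}1_{\lambda>12r/h}\big]\le\frac Ch\log(2/t).$$

By (22) and (27), $(\mathbb P\otimes\mathbb P')(\mathcal B)\le Cr/h$. The measure $\mathbb P'(X'\in\cdot\,,\mathcal B)$ has density at most $C/r$ and mass $\mathbb P'(\mathcal B)$. Applying (18) to it, we get
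$$\big\|\mathbb E'[|\mathcal K|1_{\mathcal B}]\big\|_2\le C\big(r^{-1}\,\mathbb E\,\mathbb P'(\mathcal B)\big)^{1/2}\le Ch^{-1/2}.$$

Now (26) gives $\|\dot\pi_s\|_2\le Ct^{-3/4}$. The expected oscillation of $\pi$ on $[t/2,t]$ is therefore at most $Ct^{1/4}$. On this interval,
$$|X^1_s-\pi_s|\le h+2\sup_{v\le2t}|B_v|,$$
and the right side has expectation at most $Ct^{1/2}$. ∎

## 5. Proof of Theorem 1

*Tightness.* If $H<3/4$, the bounds (3) and (4) on $\|u^\varepsilon_t\|_\infty$ are integrable at $0$. The processes $X^\varepsilon=X^{\varepsilon,\xi}$ are then tight in $C([0,\infty))$. If $H\ge3/4$ and $\nu$ has one sign, the same conclusion follows from Lemma 7 and the velocity bounds at positive times.

In the remaining case, fix $\delta>0$. Choose $\varphi\in C_c^\infty$ with $|\varphi|\le1$ and $\langle\nu,\varphi\rangle\ge M-\delta$. By Lemma 6, there is $t>0$ such that, for all $\varepsilon$,
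$$M\,\mathbb P(X_t^\varepsilon\in\operatorname{supp}\varphi)\ge\langle\omega_t^\varepsilon,\varphi\rangle\ge M-2\delta.$$
Together with the velocity bounds, this gives tightness in $C((0,\infty))$ for the locally uniform topology.

*The limit.* Choose a sequence $\varepsilon\to0$ along which $(\xi,\sigma,X^\varepsilon,W,B)$ converges in law, and use Skorokhod's representation. The laws of $(\xi,\sigma)$ and of $(W,B)$ do not depend on $\varepsilon$. Independence of the future increments of $W$ from the past of the whole tuple passes to the limit.

We use the following fact. If nonnegative densities converge narrowly and are bounded in every $C_b^k$, then they converge in $L^1$ and in every $C_b^k$. It follows from the Arzelà–Ascoli theorem, Scheffé's lemma and interpolation.

By Proposition 5, this fact applies to $\rho_t^{\varepsilon,\pm}\to\rho_t^\pm$ for each $t>0$. By (18) and (20), $u_t^\varepsilon\to u_t=K*\omega_t$ in every $C_b^k$. The uniform bounds pass to the limit, and dominated convergence gives (2). Since $t\mapsto\rho_t^\pm$ is narrowly continuous on $(0,\infty)$, the same fact gives the asserted continuity in time.

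*The initial condition.* Whenever tightness holds in $C([0,\infty))$, the limit satisfies $X_0=\xi$. This proves (c), and (a) in those cases.

Otherwise, let $(\bar\rho^+,\bar\rho^-)$ be a vague limit point of $(\rho_t^+,\rho_t^-)$ as $t\downarrow0$. Lemma 6 gives $\bar\rho^+-\bar\rho^-=\nu$. By minimality of the Jordan decomposition, $\bar\rho^\pm\ge\nu^\pm$. The mass of $\bar\rho^\pm$ is at most that of $\nu^\pm$, so $\bar\rho^\pm=\nu^\pm$. No mass is lost, so the convergence is narrow. This proves (a).

*Part (b).* For $H<3/4$, dominated convergence applies down to time zero, so
$$X_t=\xi+\int_0^tu_s(X_s)\,ds+B_t.$$
Conditioning on $\xi=x$ gives a weak solution with drift $u$ for $|\nu|$-almost every $x$, measurably in $x$. Since $\sigma=(d\nu/d|\nu|)(\xi)$, these laws satisfy $\omega_t=\int\operatorname{Law}(X^x_t)\,\nu(dx)$.

For each remaining $x$, the pairs $(X^{\varepsilon,x},W)$ are tight. Any limit point along the chosen sequence solves the equation from $x$ with the same drift $u$. These choices affect neither $\omega$ nor $|\nu|$-measurability. ∎

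## 6. Proof of Theorem 2

*A short-time bound.* We first return to the mollified equation. Put $\delta=2-1/H<1$ and $\eta=\eta_H$. By (5), there is $r_0>0$ such that $m_\nu(r)\le\eta r^\delta$ for $r\le r_0$.

Suppose that $2t^H\le r_0$ and

$$s\|\nabla u_s\|_\infty\le1,\qquad s^{1-H}\|u_s\|_\infty\le H\qquad(0<s\le t).\tag{28}$$

Then $D\le t^H$, and we may take $\Lambda=3$ in (7). This gives
$$\|\rho_t^\pm\|_\infty+t^H\|\nabla\rho_t^\pm\|_\infty\le Ct^{-2H}m_\nu(2t^H)\le C\eta/t.$$

Since $|X_t^x-x-B_t|\le t^H$, we also have $m_{\rho_t}(r)\le m_\nu(r+t^H)$. Hence, for $j=1,2$,
$$\int_{|y-z|>t^H}\frac{\rho_t(y)}{|y-z|^j}\,dy\le\sum_{i\ge0}\frac{m_\nu(2^{i+2}t^H)}{(2^it^H)^j}\le C\eta\,t^{H(\delta-j)}+CMr_0^{-j}.$$

Split the integral defining $u_t$ at radius $t^H$, and use (19) with $r=t^H$. We obtain
$$t\|\rho_t\|_\infty+t\|\nabla u_t\|_\infty+t^{1-H}\|u_t\|_\infty\le C\eta+CM\big(t^{1-H}r_0^{-1}+tr_0^{-2}\big),$$
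where $C$ depends only on $H$.

Choose $\eta_H$, and then $T_0=T_0(H,M,r_0)$ with $2T_0^H\le r_0$, so that the right side is at most $H/8$ for $t\le T_0$. This strictly improves (28). For fixed $\varepsilon$, the quantities in (28) are continuous and vanish at $s=0$. A continuity argument therefore gives

$$t\|\rho_t\|_\infty+t\|\nabla u_t\|_\infty+t^{1-H}\|u_t\|_\infty\le H/8\qquad(0<t\le T_0),\tag{29}$$

uniformly in $\varepsilon$. The velocities thus have a common bound that is integrable at $0$. The proof of Theorem 1(b) now applies for every $H$ and gives a weak solution of (1) satisfying (29).

*Part (b).* Solutions exist by Carathéodory's theorem. Let $y,\tilde y$ be two solutions with the same $(x,\gamma)$. By (29), $|y_s-\tilde y_s|\le s^H/4$ for $s\le T_0$. Gronwall's lemma gives
$$|y_t-\tilde y_t|\le(t/s)^{H/8}s^H\qquad(0<s<t\le T_0).$$
Letting $s\downarrow0$ proves uniqueness up to $T_0$. After that time, $u$ is Lipschitz in space, locally uniformly in time.

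Continuity in $(x,\gamma)$ follows from uniqueness and the Arzelà–Ascoli theorem. Write the solution as $\mathcal S(x,\gamma)$. Uniqueness on each interval $[0,t]$ shows that $\mathcal S$ is nonanticipative. Thus $X^x=\mathcal S(x,B)$ is a strong solution.

*Part (a).* We use Loeper's inequality [L]. If $f,g\ge0$ are bounded densities with equal finite mass and finite second moments, then

$$\|K*(f-g)\|_2\le\max(\|f\|_\infty,\|g\|_\infty)^{1/2}\,\mathcal W_2(f,g),\tag{30}$$

where $\mathcal W_2$ is the quadratic Wasserstein distance.

Our solution lies in the stated class by (29). Let $\tilde X^x$, with $\tilde u$ and $\tilde\rho$, be another weak solution in this class. On its probability space, put $X^x=\mathcal S(x,B)$. Define
$$\mathcal D(t)^2=\int\mathbb E|X_t^x-\tilde X_t^x|^2\,|\nu|(dx),\qquad\alpha(t)=\max(\|\rho_t\|_\infty,\|\tilde\rho_t\|_\infty).$$
For small $t$ we have $\alpha(t)\le1/(4t)$. By (18), $\mathcal D$ is locally bounded and $\mathcal D(t)\le Ct^{1/2}$ near zero.

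Apply (30) to the parts of $\rho^\pm_t$ and $\tilde\rho_t^\pm$ that start in a fixed ball. These have finite second moments. Letting the ball grow, and using (18) and Fatou's lemma, gives
$$\|u_t-\tilde u_t\|_2\le\sqrt{2\alpha(t)}\,\mathcal D(t).$$
Write $u(X)-\tilde u(\tilde X)=[u(X)-u(\tilde X)]+(u-\tilde u)(\tilde X)$. Minkowski's inequality yields
$$\mathcal D(t)\le\mathcal D(s)+\int_s^t\big(\|\nabla u_r\|_\infty+\sqrt2\,\alpha(r)\big)\mathcal D(r)\,dr.$$

For small $r$ the coefficient is at most $c_1/r$, where $c_1=\frac18+\frac{\sqrt2}4<\frac12$. Hence, for small $t$,
$$\mathcal D(t)\le C(t/s)^{c_1}s^{1/2}\longrightarrow0\qquad\text{as }s\downarrow0.$$
Gronwall's lemma extends $\mathcal D=0$ to all times. Thus $\tilde u=u$, and (b) gives $\tilde X^x=\mathcal S(x,B)$ for every $x$.

*Part (c).* For $1<p<2$, the function $K(\cdot-z)-K$ belongs to $L^p$. By scaling and rotation, its norm is $C_p|z|^{2/p-1}$. By (29) and (3), $\mathbb E|X_t-\xi|\le Ct^H$ for $t\le1$. Therefore
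$$\|u_t-K*\nu\|_p\le C_pM\,\mathbb E|X_t-\xi|^{2/p-1}\le Ct^{H(2/p-1)}.\qquad∎$$

## 7. Proof of Theorem 3

Let $H_j\to1/2$, with $H_j\in[1/3,2/3]$. The bounds of Proposition 5 are uniform in $j$, and (3) gives $\|u_t^{H_j}\|_\infty\le Ct^{-4/5}$ for $t\le1$.

For $0<s<t$, the Volterra kernel is [NVV]
$$\mathsf K_H(t,s)=\mathsf c_H\Big[\big(\tfrac ts\big)^{H-\frac12}(t-s)^{H-\frac12}-\big(H-\tfrac12\big)s^{\frac12-H}\int_s^tr^{H-\frac32}(r-s)^{H-\frac12}dr\Big],$$
where $\mathsf c_H\to1$ as $H\to1/2$. Thus $\mathsf K_{H_j}(t,\cdot)\to1$ pointwise on $(0,t)$. The squared $L^2$ norms $t^{2H_j}$ converge to $t$, so the convergence also holds in $L^2(0,t)$. Hence $B_t^{H_j}\to W_t$ in $L^2(\Omega)$. The processes $B^{H_j}$ are tight by Kolmogorov's criterion.

The compactness argument of Section 5 now applies to the sequence indexed by $j$. Along a subsequence, $\omega_t^{H_j}$ and $u_t^{H_j}$ converge in the stated norms, for every $t>0$. The limits are the vorticity and velocity of a solution of (2) with $B=W$ and $X_0=\xi$.

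By Itô's formula, the limit solves $\partial_t\omega+u\cdot\nabla\omega=\frac12\Delta\omega$. It belongs to $C((0,\infty);L^1\cap C_b^k)$ for every $k$, so it is a mild solution. It also satisfies $\|\omega_t\|_1\le M$ and $\omega_t\rightharpoonup\nu$ as $t\downarrow0$.

By [GG, Theorem 1.1], after rescaling the viscosity, there is at most one mild solution in $C((0,\infty);L^1\cap L^\infty)$ that is bounded in $L^1$ and has weak-$*$ initial trace $\nu$. All subsequential limits therefore agree. ∎
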